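\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Hom}{\operatorname{Hom}_{R}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}_{R}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ga}{\Gamma_{\fa}}
\newcommand{\La}{\Lambda^{\fa}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fa}}
\newcommand{\LL}{\mathbf{L}\Lambda^{\fa}}
\newcommand{\D}{\mathcal{D}(R)}
\newcommand{\cF}{\mathcal{F}}

\title{Greenlees-May Duality via an Artin-Rees Lemma for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

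\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Greenlees-May Duality Theorem for unbounded complexes over a commutative noetherian ring. Each side of the duality is the adic completion of a complex of flat modules that represents $\RHom(X,Y)$. An elementary Artin-Rees lemma for cycles shows that such a completion does not depend on the representative. The proof uses no Koszul, \v{C}ech or telescope complex, and nothing about derived torsion except its definition.
\end{abstract}

\section{Introduction}

In this paper, $R$ is a commutative noetherian ring with identity, and $\fa$ is an ideal of $R$. No boundedness or finiteness condition is imposed on complexes.

The right derived functors of the torsion functor $\Ga$ are Grothendieck's local cohomology functors \cite{Gr}. The left derived functors of the completion functor $\La$ were studied by Matlis \cite{Ma}, and then by Greenlees and May \cite{GM}, who related the two theories. Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'{o}pez and Lipman \cite{AJL} gave this relation the following form.

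\begin{theorem}\label{main}
For all $X,Y\in\D$, there is an isomorphism
\[
\RHom\left(\RG(X),Y\right)\simeq\RHom\left(X,\LL(Y)\right)
\]
in $\D$, natural in $X$ and $Y$.
\end{theorem}

This is Theorem 3.1.2 of Faridian's thesis \cite{Fa1}. The third chapter of the thesis, also published as \cite{Fa2}, is devoted to giving it an accessible proof. Our purpose is to give a simpler one. The other two chapters treat different subjects and are not considered here.

All the proofs known to us follow one plan; see \cite{AJL}, \cite{Sc}, \cite{PSY}, \cite{Fa1}, and the accounts in \cite{SS}, \cite{CFH} and \cite{St}. One builds a \v{C}ech or telescope complex $T$ from Koszul complexes. The adjunction between $T\otimes_{R}^{\mathbf{L}}-$ and $\RHom(T,-)$ is formal (compare \cite{DG}), and the work lies in three further steps:
\begin{enumerate}
\item[(a)] proving that the generators of $\fa$ form a weakly proregular sequence;
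\item[(b)] identifying $\RG$ with $T\otimes_{R}^{\mathbf{L}}-$ on unbounded complexes;
\item[(c)] identifying $\LL$ with $\RHom(T,-)$ on unbounded complexes.
\end{enumerate}
In \cite{Fa1}, these steps involve $\delta$-functors, homotopy limits, a way-out lemma, and three models of $T$.

We compare the two sides of Theorem \ref{main} directly. If $P\to X\to I$ and $Q\to Y\to J$ are semi-projective and semi-injective resolutions, then there are isomorphisms of complexes
\[
\Hom\left(\Ga(I),J\right)\cong\La\left(\Hom(I,J)\right),
\qquad
\Hom\left(P,\La(Q)\right)\cong\La\left(\Hom(P,Q)\right).
\]
Both $\Hom(I,J)$ and $\Hom(P,Q)$ consist of flat modules and represent $\RHom(X,Y)$. So the theorem reduces to one fact: $\LL$ can be computed on any complex of flat modules. We obtain this from a short computation with elements, Lemma \ref{cycles}. That lemma takes the place of step (a), while the complex $T$ and steps (b) and (c) are no longer needed. The only results quoted in the proof are the standard facts on resolutions that define the derived functors, and textbook facts on flatness and inverse limits.

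Several ingredients are known. The statement that complexes of flat modules compute $\LL$ is due to Sather-Wagstaff and Wicklein \cite[Section 3]{SW}, who deduce it from step (c). Nakamura and Yoshino \cite[Section 2]{NY} deduce it from a vanishing theorem of \cite{GM}, and Yekutieli \cite[Theorem 3.3]{Ye} extends it to weakly proregular ideals. Lemma \ref{exact} is the Eilenberg-Watts argument \cite{Wa}. Its two applications are the classical evaluation isomorphisms, and it is well known that dualizing into an injective module turns torsion into completion; see \cite{SS}. The use of stabilizing colon ideals in Lemma \ref{cycles} is borrowed from the usual inductive proof of step (a), which goes back to \cite{Gr}. Sharper Artin-Rees bounds, for high syzygies of finitely generated modules over local rings, are proved in \cite{AHS}. Our contribution is the direct proof of Lemma \ref{cycles} and the observation that the duality follows from it, which reverses the order of deduction in \cite{SW}.

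Like \cite{Fa1}, we work only over noetherian rings, and we do not recover the extension to weakly proregular ideals in \cite{Sc} and \cite{PSY}.

\section{Module Prerequisites}

In this section, we record two standard facts, with their proofs. For an $R$-module $M$, we write
\[
\Ga(M)=\bigcup_{n\geq1}(0:_{M}\fa^{n})\cong\varinjlim\Hom(R/\fa^{n},M),
\qquad
\La(M)=\varprojlim M/\fa^{n}M.
\]

The first fact bounds the torsion in quotients of flat modules.

\begin{lemma}\label{colon}
Let $\fb$ be an ideal of $R$, $x\in R$, and $F$ a flat $R$-module. Then there is an integer $c\geq0$ such that, for every $u\in F$ and $t\geq0$, the relation $x^{t}u\in\fb F$ implies $x^{c}u\in\fb F$.
\end{lemma}

\begin{proof}
Tensoring the exact sequence $0\to(\fb:_{R}x^{t})\to R\xrightarrow{x^{t}}R/\fb$ with $F$ gives $(\fb F:_{F}x^{t})=(\fb:_{R}x^{t})F$. Choose $c$ at which the ascending chain of ideals $(\fb:_{R}x^{t})$ becomes stationary.
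\end{proof}

The second fact is the usual criterion for completion to preserve a short exact sequence.

\begin{lemma}\label{ses}
Let $K$ be a submodule of an $R$-module $M$. Suppose that for every $n\geq1$, there is an $m\geq1$ with $K\cap\fa^{m}M\subseteq\fa^{n}K$. Then the sequence
\[
0\to\La(K)\to\La(M)\to\La(M/K)\to0
\]
is exact.
\end{lemma}

\begin{proof}
The exact sequences
\[
0\to K/(K\cap\fa^{n}M)\to M/\fa^{n}M\to M/(K+\fa^{n}M)\to0
\]
form an inverse system with surjective transition maps, so their limit is exact \cite[Proposition 10.2]{AM}. Since $\fa^{n}K\subseteq K\cap\fa^{n}M$, the hypothesis makes these two filtrations of $K$ cofinal. Hence the limit on the left is $\La(K)$.
\end{proof}

\section{Complex Prerequisites}

In this section, we show that complexes of flat modules compute $\LL$, and we describe a source of such complexes. Complexes are indexed homologically, and $\Ga$, $\La$ and limits are applied degreewise. We begin by recalling how the derived functors are defined.

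\begin{remark}\label{derived}
A complex $P$ of projective modules is \emph{semi-projective} if $\Hom(P,-)$ preserves quasi-isomorphisms, and \emph{semi-injective} complexes are defined dually. Any $R$-complexes $X$ and $Y$ admit quasi-isomorphisms
\[
P\to X\to I,\qquad Q\to Y\to J,
\]
with $P,Q$ semi-projective and $I,J$ semi-injective. Morphisms in the derived category $\D$ lift to chain maps of these resolutions, uniquely up to homotopy; see \cite{Sp}, \cite{AF} or \cite{CFH}. One has
\[
\RHom(X,Y)\simeq\Hom(P,Y)\simeq\Hom(X,J),\qquad \RG(X)=\Ga(I),\qquad \LL(Y)=\La(Q).
\]
The maps $\Ga(I)\to I$ and $Q\to\La(Q)$ give natural morphisms $\sigma_{X}:\RG(X)\to X$ and $\tau_{Y}:Y\to\LL(Y)$. Completing $Q\to Y$ gives a canonical morphism $\LL(Y)\to\La(Y)$, natural with respect to chain maps.
\end{remark}

The following lemma is the main step. In it, we regard a complex $F$ as the module $\bigoplus_{i}F_{i}$ with the endomorphism $\partial$.

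\begin{lemma}\label{cycles}
Let $F$ be an exact $R$-complex of flat modules, and $Z=\ker\partial=\partial(F)$. Then for every $n\geq1$, there is an $m\geq1$ such that
\[
Z\cap\fa^{m}F\subseteq\fa^{n}Z.
\]
\end{lemma}

\begin{proof}
We use induction on the number of generators of $\fa$, the case $\fa=0$ being trivial. Let $\fa=\fb+Rx$, where the lemma holds for $\fb$. Choose first $k$, and then $l\geq k$, such that
\[
Z\cap\fb^{k}F\subseteq\fb^{n}Z
\qquad\text{and}\qquad
Z\cap\fb^{l}F\subseteq\fb^{k}Z.
\]
Let $c$ be given by Lemma \ref{colon} for $\fb^{l}$, $x$ and $F$. Set $m=l+c+n$, so that $\fa^{m}\subseteq\fb^{l}+Rx^{c+n}$.

Let $z\in Z\cap\fa^{m}F$, and write $z=y+x^{c+n}w$ with $y\in\fb^{l}F$ and $w\in F$. Then $x^{c+n}\partial w=-\partial y\in\fb^{l}F$. By the choice of $c$,
\[
\partial(x^{c}w)\in Z\cap\fb^{l}F\subseteq\fb^{k}Z=\partial(\fb^{k}F).
\]
Hence $x^{c}w=y'+z'$ with $y'\in\fb^{k}F$ and $z'\in Z$. It follows that
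\[
z-x^{n}z'=y+x^{n}y'\in Z\cap\fb^{k}F\subseteq\fb^{n}Z,
\]
and so $z\in x^{n}Z+\fb^{n}Z\subseteq\fa^{n}Z$.
\end{proof}

\begin{proposition}\label{flat}
Let $F$ be an $R$-complex of flat modules. Then the canonical morphism $\LL(F)\to\La(F)$ is an isomorphism in $\D$.
\end{proposition}

\begin{proof}
Let $\pi:P\to F$ be a semi-projective resolution. Then $C=\Cone(\pi)$ is an exact complex of flat modules, and $\Cone(\La(\pi))\cong\La(C)$ because $\La$ is additive. So we must show that $\La(C)$ is exact. Let $Z_{i}$ be the module of cycles in $C_{i}$, so that $\partial$ induces $C_{i}/Z_{i}\cong Z_{i-1}$. By Lemmas \ref{cycles} and \ref{ses}, the sequence
\[
0\to\La(Z_{i})\to\La(C_{i})\to\La(Z_{i-1})\to0
\]
is exact for every $i\in\mathbb{Z}$. Splicing these sequences gives $\La(C)$.
\end{proof}

The next lemma supplies the complexes to which Proposition \ref{flat} will be applied.

\begin{lemma}\label{exact}
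Let $\cF$ be an exact $R$-linear covariant functor from $R$-modules to $R$-complexes. Then $\cF(R)$ consists of flat modules, and the maps $\cF(R)\to\cF(R/\fa^{n})$ induce an isomorphism of complexes
\[
\La\left(\cF(R)\right)\cong\varprojlim\cF(R/\fa^{n}),
\]
natural in $\cF$.
\end{lemma}

\begin{proof}
For an element $x$ of an $R$-module $M$, let $\mu_{x}:R\to M$ send $1$ to $x$. The chain map
\[
\theta_{M}:M\otimes_{R}\cF(R)\to\cF(M),\qquad x\otimes u\mapsto\cF(\mu_{x})(u),
\]
is natural in $M$ and $\cF$, and is bijective for $M=R$. Both sides are additive and right exact in $M$, so a finite presentation shows that $\theta_{M}$ is bijective for every finitely generated $M$. For an ideal $\fb$, the map $\fb\otimes_{R}\cF(R)\to\cF(R)$ is thus identified with $\cF(\fb)\to\cF(R)$, which is injective. This proves flatness. The required isomorphism is $\varprojlim\theta_{R/\fa^{n}}$.
\end{proof}

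\section{Greenlees-May Duality Theorem}

We can now prove Theorem \ref{main}, by identifying both of its sides with a third complex.

\begin{theorem}\label{duality}
For all $X,Y\in\D$, there are isomorphisms
\[
\RHom\left(\RG(X),Y\right)\simeq\LL\left(\RHom(X,Y)\right)\simeq\RHom\left(X,\LL(Y)\right)
\]
in $\D$, natural in $X$ and $Y$.
\end{theorem}

\begin{proof}
Take resolutions $P\to X\to I$ and $Q\to Y\to J$ as in Remark \ref{derived}. The $R$-linear covariant functors
\[
\Hom\left(\Hom(-,I),J\right)\qquad\text{and}\qquad\Hom\left(P,-\otimes_{R}Q\right)
\]
are exact, since $I$ and $J$ consist of injective modules, $P$ and $Q$ consist of projective modules, and products of modules are exact. By Lemma \ref{exact}, the complexes $\Hom(I,J)$ and $\Hom(P,Q)$ consist of flat modules, and
\begin{align*}
\La\left(\Hom(I,J)\right)&\cong\varprojlim\Hom\left(\Hom(R/\fa^{n},I),J\right)\cong\Hom\left(\Ga(I),J\right),\\
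\La\left(\Hom(P,Q)\right)&\cong\varprojlim\Hom\left(P,Q/\fa^{n}Q\right)\cong\Hom\left(P,\La(Q)\right).
\end{align*}
As $J$ is semi-injective and $P$ is semi-projective, the right-hand terms represent $\RHom(\RG(X),Y)$ and $\RHom(X,\LL(Y))$. For the same reason, $\Hom(I,J)$ and $\Hom(P,Q)$ both represent $\RHom(X,Y)$. By Proposition \ref{flat}, both left-hand terms are therefore canonically isomorphic to $\LL(\RHom(X,Y))$.

Each of these isomorphisms is natural with respect to chain maps of the resolutions involved. Since morphisms in $\D$ lift to such chain maps, the isomorphisms are natural in $X$ and $Y$.
\end{proof}

This completes the proof of Theorem \ref{main}. The two formulas from which the duality is usually derived, as in \cite[Corollary 3.3.6]{Fa1}, now follow from it.

\begin{corollary}
For all $X,Y\in\D$, there are natural isomorphisms:
\begin{enumerate}
\item[(i)] $\LL(Y)\simeq\RHom(\RG(R),Y)$.
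\item[(ii)] $\RG(X)\simeq\RG(R)\otimes_{R}^{\mathbf{L}}X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i): Take $X=R$ in Theorem \ref{duality}.

(ii): Theorem \ref{duality}, part (i) and tensor-Hom adjunction give a natural isomorphism
\[
\RHom\left(\RG(X),Y\right)\simeq\RHom\left(\RG(R)\otimes_{R}^{\mathbf{L}}X,Y\right).
\]
Apply $H_{0}$ and Yoneda's Lemma.
\end{proof}

We finish with the longer form of the duality, which is obtained in \cite[Section 3.4]{Fa1} with the help of further results from \cite{AJL}. Here, and only here, we use the standard fact that $\Ga$ takes injective modules to injective modules \cite[Proposition 2.1.4]{BS}.

\begin{corollary}
Let $X,Y\in\D$. Then both $\RG$ and $\LL$ take $\sigma_{X}$ and $\tau_{X}$ to isomorphisms. Consequently, the complexes in Theorem \ref{duality} are naturally isomorphic to each of
\[
\RHom\left(\RG(X),\RG(Y)\right),\quad
\RHom\left(\RG(X),\LL(Y)\right),\quad
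\RHom\left(\LL(X),\LL(Y)\right).
\]
\end{corollary}

\begin{proof}
We keep the notation of the proof of Theorem \ref{duality}. Homomorphisms preserve torsion elements, so the complexes in that theorem are represented by
\[
\Hom\left(\Ga(I),J\right)=\Hom\left(\Ga(I),\Ga(J)\right).
\]
If $\RG(Y)\simeq0$ or $\LL(Y)\simeq0$, then the case $X=Y$ shows that $\Hom(\Ga(J),\Ga(J))$ is exact, so $\Ga(J)$ is contractible. Conversely, if $\Ga(J)$ is contractible, then $\RG(Y)\simeq0$, and the case $X=R$ gives $\LL(Y)\simeq0$. Thus $\RG$ and $\LL$ vanish on the same complexes. Passing to cones, we see that they invert the same morphisms.

By construction, the first isomorphism of Theorem \ref{duality} identifies $\tau_{\RHom(X,Y)}$ with the restriction map $\Hom(I,J)\to\Hom(\Ga(I),J)$, which is $\RHom(\sigma_{X},Y)$. Its naturality in the first variable then gives isomorphisms of arrows
\begin{equation}\label{arrows}
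\LL\left(\tau_{\RHom(X,Y)}\right)\cong\LL\left(\RHom(\sigma_{X},Y)\right)\cong\RHom\left(\RG(\sigma_{X}),Y\right).
\end{equation}
Let $E$ be an injective resolution of $R$. Then $\Ga(E)$ is a left-bounded complex of injective modules, hence semi-injective. Since $\Ga(\Ga(E))=\Ga(E)$, the morphism $\RG(\sigma_{R})$ is invertible. By \eqref{arrows} with $X=R$, the morphism $\LL(\tau_{Y})$ is invertible for every $Y$. By \eqref{arrows} again and Yoneda's Lemma, $\RG(\sigma_{X})$ is invertible for every $X$. Together with the first paragraph, this proves the first assertion.

In Theorem \ref{duality}, the left-hand term depends on $X$ only through $\RG(X)$, and the right-hand term depends on $Y$ only through $\LL(Y)$. Either variable may therefore be replaced by its image under $\RG$ or $\LL$, which gives the second assertion.
\end{proof}

\end{document}
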